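\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}
\usepackage[bmargin=25mm,tmargin=25mm,lmargin=35mm,rmargin=35mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\had}{had}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\bf\Large Treewidth, Hadwiger Number, and Planar Induced Minors:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
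Campbell et al.\ proved that treewidth is bounded by a function of Hadwiger number in a hereditary graph class if and only if some planar graph is excluded as an induced minor. They also showed that the function can be taken to be the bound in the Grid Minor Theorem, with its argument scaled by a constant. We give a simpler proof of this theorem, including its quantitative parts. We place a model of the excluded planar graph at each crossing of $t$ vertical and $t$ horizontal strips of a grid minor. Each model fails to be induced, and the edge responsible lets one strip pass over the other. The strips then form a $K_{t,t}$-minor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A large complete graph minor forces large treewidth.\footnote{Terminology is collected in Section~\ref{sec:prelims}.} Grids show that the converse is false, and by the Grid Minor Theorem of Robertson and Seymour~\cite{RS-V}, a large grid occurs as a minor whenever the treewidth is large. Nevertheless, the converse holds in many hereditary classes. For example, Aboulker, Adler, Kim, Sintiari and Trotignon~\cite{AAKST21} proved it for even-hole-free graphs, using a theorem of Fomin, Golovach and Thilikos~\cite{FGT11} on contractions to triangulated grids.

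Campbell et al.~\cite{CDD24} studied such classes systematically. Write $\had(G)$ for the \defn{Hadwiger number} of a graph $G$, the order of a largest complete minor of $G$. A hereditary class $\GG$ is \defn{$(\tw,\had)$-bounded}, with \defn{bounding function} $f$, if all $G\in\GG$ satisfy $\tw(G)\leq f(\had(G))$. Their main result is the following characterisation.

\begin{thm}[{\cite[Theorem~2]{CDD24}}]
\label{thm:main}
Let $\GG$ be a hereditary class. Suppose that $g_\GG\colon\NN\to\NN$ is such that, for each $k\geq1$, the $(k\times k)$-grid is a minor of every $G\in\GG$ with $\tw(G)\geq g_\GG(k)$. Then the following are equivalent:
\begin{enumerate}[(1)]
\item $\GG$ is $(\tw,\had)$-bounded;
\item $t\mapsto g_\GG(ct)$ is a bounding function for $\GG$, for some constant $c$;
\item $\GG$ has a bounding function in $O(t^9\polylog t)$;
\item some planar graph is an induced minor of no graph in $\GG$.
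\end{enumerate}
\end{thm}

The equivalence of (1) and (4) can also be derived from the Flat Wall Theorem~\cite{RS-XIII}, with much worse bounds. The strength of Theorem~\ref{thm:main} is that the argument of $g_\GG$ in (2) is linear in $t$. Thus the exponent in (3) is that of Chuzhoy and Tan~\cite{CT21} for the Grid Minor Theorem, and the bound in a recent preprint of Hajiaghayi~\cite{Haj26} lowers it to $6$. Campbell et al.\ conjectured that a linear bounding function always exists; see Dallard, Gollin and Munaro~\cite{DGM26} for recent progress.

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. The main step is the following.

\begin{thm}
\label{thm:strips}
Let $k,t\geq1$ be integers, and let $H$ be a minor of the $(k\times k)$-grid. If the $(3kt\times3kt)$-grid is a minor of a graph $G$, then $H$ is an induced minor of $G$ or $K_{t,t}$ is a minor of $G$.
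\end{thm}

We take our starting point from \cite[Theorem~17]{CDD24}: divide the grid minor into $t^2$ cells, and look in each cell for an edge that jumps over a row or a column. From there, the proof in \cite{CDD24} has two branches. If some cell has no jump, then a grid is found as an induced minor, and an induction on subdivisions passes from the grid to $H$. If every cell has a jump, then two disjoint paths are routed between opposite corners of each cell, each cell is contracted to $K_4$, these copies of $K_4$ are merged into a strong product of two paths, and a complete minor is built in that product from diagonal paths reflected at the boundary.

Two observations remove these constructions. First, a magnified model of $H$ itself forces a jump in each cell. Second, the line being jumped over has a connected complement in its cell. This \emph{partition} of the cell already tells us which vertices to give to the vertical strip through the cell and which to the horizontal strip. The strips then serve as the branch sets of $K_{t,t}$, with no further routing or contraction. This last step is related to an observation of Reed and Wood~\cite{RW12}, that the rows and columns of a grid have a complete bipartite intersection graph, which has a large complete minor. The use of jumps to build complete minors goes back to Robertson and Seymour~\cite{RS-XIII}.

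The paper is organised as follows. Section~\ref{sec:prelims} gives definitions, states the two external results that we use (both are also used in \cite{CDD24}), and describes the magnified model. Section~\ref{sec:induced} proves Theorems~\ref{thm:strips} and~\ref{thm:main}. The appendix contains a short proof of the folklore lemma needed to deduce (4) from (1).

\section{Preliminaries}
\label{sec:prelims}

Graphs are finite, simple and non-empty. We write $[m,n]\coloneqq\{m,m+1,\dots,n\}$ and $[n]\coloneqq[1,n]$. A class of graphs is \defn{hereditary} if it is closed under isomorphism and vertex deletion.

A set of vertices is \defn{connected} if it induces a connected subgraph, and two disjoint sets are \defn{adjacent} if some edge joins them. A \defn{model} of $H$ in $G$ is a family $(X_v\colon v\in V(H))$ of pairwise disjoint connected sets in $G$, called \defn{branch sets}, such that $X_u$ and $X_v$ are adjacent whenever $uv\in E(H)$. The model is \defn{induced} if no other pairs of branch sets are adjacent. We say that $H$ is a \defn{minor} of $G$ if it has a model in $G$, and an \defn{induced minor} of $G$ if it has an induced model in $G$. Both relations are transitive. Contracting a matching of size $t-1$ shows that $K_{t+1}$ is a minor of $K_{t,t}$.

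\subsection{Treewidth and grids}

For intervals of integers $I$ and $J$, the \defn{grid on $I\times J$} has vertex set $I\times J$, with an edge between any two points at Euclidean distance $1$. The \defn{$(m\times n)$-grid} is the grid on $[m]\times[n]$.

The \defn{treewidth} $\tw(G)$ is the least $w$ such that $G$ is a subgraph of a chordal graph with no clique on $w+2$ vertices. Taking a minor does not increase treewidth, and the $(r\times r)$-grid has treewidth $r$ for $r\geq2$. We use the following two results. The second is needed only for the explicit bound in Theorem~\ref{thm:main}(3).

\begin{lem}[{see \cite[(1.5)]{RST94}}]
\label{lem:planar}
For every planar graph $H$ there is an integer $k\geq1$ such that $H$ is a minor of the $(k\times k)$-grid.
\end{lem}

\begin{thm}[\cite{CT21}]
\label{thm:polygrid}
There is a function $g(k)\in O(k^9\polylog k)$ such that, for each $k\geq1$, the $(k\times k)$-grid is a minor of every graph $G$ with $\tw(G)\geq g(k)$.
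\end{thm}

\subsection{Spaced models in grids}

Two points are \defn{close} if they differ by at most $1$ in each coordinate. A model $(X_v)$ of $H$ in a grid is \defn{spaced} if, for all distinct non-adjacent $u,v\in V(H)$, no point of $X_u$ is close to a point of $X_v$. (This is a weak relative of the fat models of \cite{GP23}.)

\begin{lem}
\label{lem:spaced}
Every minor $H$ of the $(k\times k)$-grid has a spaced model in the grid on $[2,3k]^2$.
\end{lem}

\begin{proof}
Take a model $(Y_v)$ of $H$ in the $(k\times k)$-grid, and delete edges to obtain a graph $F$ in which this model is induced. Magnify $F$ by a factor of $3$, so that each vertex $p$ moves to $3p$ and each edge becomes a path of length $3$. Let $S_p$ consist of $3p$ and its neighbours on these paths. The sets $S_p$ are disjoint and connected, and $S_p$ is adjacent to $S_q$ whenever $pq\in E(F)$. So the sets $X_v\coloneqq\bigcup_{p\in Y_v}S_p$ form a model of $H$.

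Suppose that a point of $S_p$ is close to a point of $S_q$, where $p=(p_1,p_2)$ and $q=(q_1,q_2)$ are distinct. By symmetry, assume that $p_1<q_1$. The first coordinate is at most $3p_1+1$ on $S_p$ and at least $3q_1-1$ on $S_q$. Hence $q_1=p_1+1$, and the two points are $3p+(1,0)$ and $3q-(1,0)$. Comparing their second coordinates gives $p_2=q_2$. Since $3p+(1,0)\in S_p$, we have $pq\in E(F)$. As $(Y_v)$ is induced in $F$, it follows that $(X_v)$ is spaced.
\end{proof}

\section{Induced planar minors}
\label{sec:induced}

This section proves the two theorems from Section~\ref{sec:intro}. The first proof is illustrated in Figure~\ref{fig:strips}.

\begin{proof}[Proof of Theorem~\ref{thm:strips}]
Let $s\coloneqq3k$, and suppose that $H$ is not an induced minor of $G$. After contracting the branch sets of the grid minor and deleting all other vertices, we may assume that the $(st\times st)$-grid is a spanning subgraph of $G$. For $a\in[t]$, let $I_a\coloneqq[(a-1)s+2,\,as]$. Note that $as+1$ is the only integer between $I_a$ and $I_{a+1}$.

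Consider a \defn{cell} $I_a\times I_b$. By Lemma~\ref{lem:spaced}, the grid on this cell contains a spaced model of $H$. This model is not induced in $G$, so $G$ has an edge $e$ joining two points of the cell that are not close. Some row or column $L$ of the cell lies strictly between the ends of $e$. The rest of the cell consists of two rectangles joined by $e$, and so is connected. Now $L$ meets two opposite sides of the cell, and its complement contains the other two sides. Thus the cell has a partition into two connected sets $A_{a,b}$ and $B_{a,b}$, where $A_{a,b}$ meets the top and bottom sides, and $B_{a,b}$ meets the left and right sides. These two sets are adjacent, since the cell is connected.

For $a,b\in[t]$, define
\[
A_a\coloneqq\bigl(I_a\times[2,st]\bigr)\setminus\bigcup_{j\in[t]}B_{a,j}
\qquad\text{and}\qquad
B_b\coloneqq\bigl([2,st]\times I_b\bigr)\setminus\bigcup_{i\in[t]}A_{i,b}.
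\]
The set $A_a$ consists of $A_{a,1},\dots,A_{a,t}$ together with, for each $j\in[t-1]$, the path $I_a\times\{js+1\}$, which is adjacent to both $A_{a,j}$ and $A_{a,j+1}$. So $A_a$ is connected, and by symmetry so is $B_b$. These $2t$ sets are pairwise disjoint, since the strips containing them overlap only in the cells, and each cell has been partitioned. Finally, $A_a\supseteq A_{a,b}$ is adjacent to $B_b\supseteq B_{a,b}$. Hence $A_1,\dots,A_t,B_1,\dots,B_t$ form a model of $K_{t,t}$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\fill[red!45] (1,6) rectangle (6,12);
\fill[red!45] (7,1) rectangle (12,7);
\fill[blue!15] (1,1) rectangle (7,6);
\fill[blue!15] (6,7) rectangle (12,12);
\fill[red!45] (3,1) rectangle (4,6);
\fill[red!45] (10,7) rectangle (11,12);
\fill[blue!15] (7,2) rectangle (12,3);
\fill[blue!15] (1,9) rectangle (6,10);
\draw[white,very thin] (1,1) grid (12,12);
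\foreach \x in {1,7}{\foreach \y in {1,7}{\draw (\x,\y) rectangle ++(5,5);}}
\foreach \xa/\ya/\xb/\yb in {2.5/2.5/5.5/4.5,9.5/1.5/10.5/4.5,2.5/8.5/2.5/10.5,8.5/10.5/11.5/8.5}{
  \draw[very thick] (\xa,\ya) to[bend left=30] (\xb,\yb);
  \fill (\xa,\ya) circle (0.2);
  \fill (\xb,\yb) circle (0.2);
}
\node[below] at (3.5,1) {$A_1$};
\node[below] at (9.5,1) {$A_2$};
\node[left] at (1,3.5) {$B_1$};
\node[left] at (1,9.5) {$B_2$};
\end{tikzpicture}
\caption{The sets $A_a$ (dark) and $B_b$ (light), with vertices drawn as small squares. In each cell, one strip narrows to a line and the other passes over it.}
\label{fig:strips}
\end{figure}

To deduce (4) from (1), we use the following form of a folklore result, which is proved in the appendix. Let $W^{(2)}$ be the graph obtained from a graph $W$ by subdividing each edge twice.

\begin{lem}
\label{lem:subcubic}
Let $W$ be a planar graph of maximum degree at most $3$. If $W^{(2)}$ is an induced minor of $G$, then $W$ is a minor of some planar induced subgraph of $G$.
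\end{lem}

We apply this lemma to walls. For $r\geq2$, let $W_r$ be obtained from the $(2r\times r)$-grid by deleting each edge $(x,y)(x,y+1)$ with $x+y$ odd. Then $W_r$ is planar with maximum degree at most $3$. Contracting the edges $(2i-1,y)(2i,y)$ gives the $(r\times r)$-grid, so $\tw(W_r)\geq r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (4) holds for a planar graph $H$, and let $k$ be given by Lemma~\ref{lem:planar}. Let $G\in\GG$ and $t\coloneqq\had(G)$. Then $K_{t,t}$ is not a minor of $G$, so by Theorem~\ref{thm:strips}, neither is the $(3kt\times3kt)$-grid. Hence $\tw(G)<g_\GG(3kt)$ and $\tw(G)<g(3kt)$, where $g$ is the function in Theorem~\ref{thm:polygrid}. This proves (2) and (3), each of which implies (1).

Now suppose that (1) holds with bounding function $f$, and choose an integer $r\geq2$ greater than each of $f(1),\dots,f(4)$. A planar graph has no $K_5$-minor, so every planar graph in $\GG$ has treewidth less than $r$, and thus has no $W_r$-minor. Since $\GG$ is hereditary, Lemma~\ref{lem:subcubic} shows that the planar graph $W_r^{(2)}$ is an induced minor of no graph in $\GG$. This proves (4).
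\end{proof}

We finish by noting that the same argument recovers two related bounds from \cite{CDD24}. Neither is needed above.

First, $W_r^{(2)}$ is a subgraph of the $(6r\times6r)$-grid. So by Theorem~\ref{thm:strips} and Lemma~\ref{lem:subcubic}, an $(18rt\times18rt)$-grid minor forces a $K_{t+1}$-minor or a planar induced subgraph of treewidth at least $r$. This is the $O(rt)$ bound for \cite[Theorem~1]{CDD24}.

Second, the factor $3$ in Theorem~\ref{thm:strips} can be lowered to $2$ by borrowing the alternating pattern of segments from \cite{CDD24}. In the proof of Lemma~\ref{lem:spaced}, magnify $F$ by $2$ instead. Let $S_p$ consist of $2p$ and the midpoints $p+q$, where $pq$ ranges over the horizontal edges of $F$ at $p$ if $p_1+p_2$ is even, and over the vertical ones otherwise. Each midpoint is thereby given to exactly one end of its edge. Two distinct close points of the magnified graph have the form $2p,\,p+q$ for an edge $pq$ of $F$, or $p+q,\,p+q'$ for perpendicular edges $pq,pq'$ of $F$. In both cases one point lies in $S_p$, and the other is given to $p$ or to a neighbour of $p$ in $F$. So we obtain a spaced model in the grid on $[2,2k]^2$, and the proof of Theorem~\ref{thm:strips} applies with $s=2k$. In particular, a grid minor of side $2kt$ forces a $K_{t+1}$-minor or the $(k\times k)$-grid as an induced minor. This implies \cite[Theorem~17]{CDD24}, in which the side is $(2k+1)t$ and the complete minor is $K_t$.

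\appendix
\section{Planar induced subgraphs}

It remains to prove Lemma~\ref{lem:subcubic}. Joining three vertices by two successive shortest paths is a standard device, used for the same purpose in \cite{AAKST21}. We only need that the resulting graph is outerplanar. This avoids both the classification of such graphs in \cite{AAKST21} and the appeal to Wagner's Theorem in \cite{CDD24}.

\begin{proof}[Proof of Lemma~\ref{lem:subcubic}]
Let $(X_w)$ be an induced model of $W^{(2)}$ in $G$. For each edge $uv$ of $W$, subdivided as $uu'v'v$, choose a shortest path $p_0p_1\cdots p_\ell$ from $X_u$ to $X_v$ in $G[X_u\cup X_{u'}\cup X_{v'}\cup X_v]$. Its internal vertices lie in $X_{u'}\cup X_{v'}$, and $\ell\geq3$. Having chosen all these paths, for each of them add $p_1$ to $X_u$ and add $p_2,\dots,p_{\ell-1}$ to $X_v$. This gives a model $(Z_v)$ of $W$. Since the original model is induced and the paths are shortest, the only edges of $G$ between distinct sets $Z_v$ are the edges $p_1p_2$. These form a matching $M$, with one edge for each edge of $W$.

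For each $v\in V(W)$, choose vertices $a,b,c\in Z_v$, not necessarily distinct, that include all vertices of $Z_v$ covered by $M$. In $G[Z_v]$, let $P$ be a shortest path from $a$ to $b$, and let $Q$ be a shortest path from $c$ to $V(P)$. Then $J_v\coloneqq G[V(P)\cup V(Q)]$ is connected. Both paths are induced, and only the last vertex $z$ of $Q-V(P)$, if there is one, has neighbours on $P$. Place the vertices of $Q-V(P)$ and then those of $P$ in order around a circle. Every edge of $J_v$ joins consecutive vertices or is incident with $z$, so the edges can be drawn as chords without crossings.

In a plane drawing of $W$, replace each vertex $v$ by a small disc containing this drawing of $J_v$. Three points on a circle have only one cyclic order up to reflection, so we can arrange that each edge of $W$ at $v$ reaches the disc at the end of the corresponding edge of $M$. The result is a plane drawing of $G[\bigcup_v V(J_v)]$, and the sets $V(J_v)$ form a model of $W$ in this graph.
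\end{proof}

\end{document}
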